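\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Err}{Err}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{A short proof that random walk on the mated-CRT map\\ converges to Liouville Brownian motion}
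\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki and Gwynne proved that for every $\gamma\in(0,2)$, simple random walk on the mated-CRT map converges in the quenched sense to $\gamma$-Liouville Brownian motion, locally uniformly in time and in the starting point. We give a short proof of their theorem, both in the whole plane and for the Tutte embedding of the disk. The only potential-theoretic estimate is a polynomial upper bound on the Green's function, obtained by a length--area argument. Together with the invariance principle of Gwynne, Miller and Sheffield, it shows that the Green's function converges. The Trotter--Kurtz theorem then gives the convergence of the walk. The proof also shows that the time scaling factor is asymptotic to a constant divided by the cell mass, which the original work left open.
\end{abstract}

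\tableofcontents

\section{Introduction}

\subsection{Background}

Random walk on a large random planar map is expected to approximate \textbf{Liouville Brownian motion} (LBM), the diffusion on a Liouville quantum gravity (LQG) surface constructed in \cite{Ber15,GRV16}. The first maps for which this was established are the mated-CRT maps, which come with an embedding into an LQG surface through the mating of trees theorem \cite{DMS21}. The result was obtained in two stages. Gwynne, Miller and Sheffield \cite{GMS21,GMS22} showed that the path of the walk, with its clock forgotten, is asymptotically Brownian. Berestycki and Gwynne \cite{BG22} then showed that the number of steps converges to the Liouville clock.

This paper concerns the second stage. The proof in \cite{BG22} starts from the quantitative theory of harmonic functions in \cite{GMS19}. It derives a Harnack inequality, two-sided bounds on the Green's function and on exit times, and from these tightness. Subsequential limits are identified through an axiomatic characterization of LBM, and an independence argument shows that their speed is deterministic. We show that these steps can be bypassed by proving first that the Green's function converges.

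This reverses the order in Bou-Rabee and Gwynne \cite{BRG24}, who deduce convergence of the Green's function from \cite{BG22}. The principle that a time-changed process converges once its electrical structure and its speed measure do goes back to Stone \cite{Sto63}; see \cite{CHK17} for resistance forms. Two recent works obtain LBM in this way from other discrete models. Chen and Yu \cite{CY26} treat time changes of walks with independent increments, using Mosco convergence and H\"older estimates. The preprint \cite{OAI26} treats the stationary walk on tree-weighted maps, using convergence of energies, a supremum bound for the Green's operator, and resolvents. Neither covers mated-CRT maps, and we use no result from either.

\subsection{Setup}\label{sec-setup}

Fix $\gamma\in(0,2)$. Our setting is that of \cite{BG22}.

\paragraph{The whole-plane map.}
Let $(L,R)$ be a two-sided planar Brownian motion whose coordinates have correlation $-\cos(\pi\gamma^2/4)$. Two times $s\le t$ form an \emph{$L$-chord} if $L_s=L_t=\min_{[s,t]}L$, and $R$-chords are defined likewise. The mated-CRT map $\cG^\ep$ has vertex set $\ep\Z$. Consecutive vertices are joined by one edge. Vertices $x$ and $y>x+\ep$ are joined by an \emph{$L$-edge} if some $L$-chord links $[x-\ep,x]$ to $[y-\ep,y]$. Equivalently,
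\begin{equation}\label{eq-edge}
\ell_x\vee\ell_y\le\min_{x<u<y}\ell_u,\qquad\text{where }\ell_u:=\min_{[u-\ep,u]}L\quad(u\in\ep\Z).
\end{equation}
The $R$-edges are added in the same way, so double edges can occur.

\paragraph{SLE/LQG embedding.}
Let $h$ be a $\gamma$-quantum cone in the circle average embedding, with area measure $\mu_h$. Let $\eta$ be an independent whole-plane space-filling SLE$_{16/\gamma^2}$ from $\infty$ to $\infty$. Parametrize it so that $\eta(0)=0$ and $\eta$ pushes Lebesgue measure forward to $\mu_h$. By \cite[Theorem 1.9 and Section 8.2]{DMS21}, we may take $(L,R)$ to be the boundary length process of $\eta$, and then
\begin{equation}\label{eq-chords}
\eta(s)=\eta(t)\quad\Longleftrightarrow\quad\text{$s$ and $t$ are linked by a finite chain of chords.}
\end{equation}
We identify the vertex $x$ with the \emph{cell} $\eta([x-\ep,x])$ and draw it at $\eta(x)$. The edges between two cells correspond to the non-trivial boundary arcs that they share. Since $\eta$ is continuous and proper, the cells meeting any bounded set shrink uniformly as $\ep\to0$.

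\paragraph{The disk map and its Tutte embedding.}
Now let $(L,R)$ run for unit time from $(0,0)$ to $(1,0)$, conditioned to stay in the first quadrant \cite{MS19}. The same rules define a map $\cG^\ep$ on $\ep\Z\cap(0,1]$, with the last cell adjusted if $1/\ep$ is not an integer. Its boundary $\partial\cG^\ep$ consists of those $x$ for which $[x-\ep,x]$ contains a time $t$ with $L_t=\min_{[t,1]}L$. By \cite{AG21}, $(L,R)$ encodes a quantum disk $(\D,h)$ of unit area and boundary length, with a space-filling SLE loop $\eta:[0,1]\to\overline\D$ based at $1$. The relation \eqref{eq-chords} still holds, and $\eta(t)\in\partial\D$ whenever $L_t=\min_{[t,1]}L$.

Choose a uniform time $\mathbf t\in[0,1]$ and embed the disk so that $\eta(\mathbf t)=0$. The \emph{Tutte embedding} $\psi^\ep$ places $\partial\cG^\ep$ on the unit circle in order, spaced by harmonic measure from the vertex containing $\mathbf t$. It is discrete harmonic at all other vertices.

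\paragraph{Liouville Brownian motion.}
In either setting, LBM is the process $Y$ obtained by running standard Brownian motion according to its additive functional with Revuz measure $\mu_h$. Almost surely, it is a continuous Markov process defined from all starting points. Its clock is continuous and strictly increasing, and in the whole plane it does not explode. Moreover,
\begin{equation}\label{eq-K}
\E_z\int_0^{\tau_D}f(Y_t)\,dt=K_Df(z):=\int_DG_D(z,w)f(w)\,d\mu_h(w)
\end{equation}
for bounded Borel $f$ and relatively compact domains $D$. Here $\tau_D$ is the exit time, and $G_D(z,w)\sim\pi^{-1}\log|z-w|^{-1}$ is the Brownian Green's function, extended by zero outside $D\times D$. These facts belong to the construction of LBM \cite{GRV16,AK16}. They pass from the Gaussian free field (GFF) to our fields by local absolute continuity, except at the origin of the cone. There the logarithmic singularity multiplies both the measure and the clock by the density $|w|^{-\gamma^2}$, and the clock remains finite by \eqref{eq-frostman} below.

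\subsection{Main results}

Let $X^{z,\ep}$ be simple random walk on the whole-plane map, started from the first cell containing $z$. Embedded walks are extended to real times by linear interpolation. Let $m_\ep$ be the annealed median of the exit time of $\eta(X^{0,\ep})$ from the ball $B_{1/2}$. Let $m_0$ be the same median for LBM on the cone started from $0$. We write $P_z$ for the law of $(Y_{m_0t})_{t\ge0}$ started from $z$, given $h$. Laws of paths are compared in the Prokhorov distance $\mathbf d$ associated with the local uniform metric.

\begin{thm}\label{thm-plane}
Let $P^\ep_z$ be the conditional law of $(\eta(X^{z,\ep}_{m_\ep t}))_{t\ge0}$ given $(h,\eta)$. For every compact $A\subset\C$,
\[
\sup_{z\in A}\mathbf d(P_z^\ep,P_z)\to0\quad\text{in probability as $\ep\to0$.}
\]
Moreover $\ep m_\ep\to6m_0/\sigma$, where $\sigma=\sigma(\gamma)\in(0,\infty)$ is the constant in Theorem~\ref{thm-gms}.
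\end{thm}

In the disk, let $X^{z,\ep}$ start from a vertex whose image under $\psi^\ep$ is nearest to $z$, and stop it on $\partial\cG^\ep$. Let $P_z$ now be the law of $(Y_{m_0t})_{t\geq 0}$ for the quantum disk, stopped on $\partial\D$. The constants $m_\ep$ and $m_0$ are unchanged.

\begin{thm}\label{thm-disk}
Let $P^\ep_z$ be the conditional law of $(\psi^\ep(X^{z,\ep}_{m_\ep t}))_{t\ge0}$ given $(h,\eta)$. Then
\[
\sup_{z\in\overline\D}\mathbf d(P_z^\ep,P_z)\to0\quad\text{in probability as $\ep\to0$.}
\]
The same holds with $\eta$ in place of $\psi^\ep$.
\end{thm}

\begin{remark}
These are Theorems 1.2 and 1.4 of \cite{BG22}, with two additions. The convergence of $\ep m_\ep$ was left open in \cite[Remark 1.3]{BG22}. Also, the disk theorem there excludes starting points near $1$. We can include them because the local uniform metric does not record how long a stopped path takes to reach a nearby endpoint; we make no claim about the hitting time of $\partial\cG^\ep$. We neither use nor reprove the quantitative estimates and the characterization of LBM in \cite{BG22}.
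\end{remark}

\subsection{Outline}

\textbf{Section~\ref{sec-prelim}} states the results that we quote. Those about random walk on cells all come from \cite{GMS21,GMS22}. They are the convergence modulo time parametrization, from which \cite{BG22} also starts, and the ingredients of its proof. None of them concerns the number of steps taken by the walk.

\textbf{Section~\ref{sec-green}} proves that the Green's function converges. There are two observations behind this. First, a logarithmic bound is more than we need. Since $\mu_h$ integrates a small negative power of the distance, a bound of the form $|z-w|^{-\zeta}$ suffices. Such a bound follows deterministically, at all points and scales at once, from a single $L^p$ norm measuring the distortion of the cells. Second, the invariance principle of \cite{GMS22} does come with a clock, the one given by Euclidean area. The Green's function, divided by the degree, is the same for every clock. So the Euclidean clock determines its normalization.

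\textbf{Section~\ref{sec-walk}} integrates the Green's function against the degree measure. This shows that the inverse of the generator of the killed walk converges uniformly to $K_D$, which is the hypothesis of the Trotter--Kurtz theorem. We then deduce the disk case.

\section{Preliminaries}\label{sec-prelim}

\subsection{Basic notation}

We write $B_r(z)$ for the open Euclidean ball, and $B_r=B_r(0)$. The oscillation $\osc$ of a function on a set is its supremum minus its infimum.

\begin{defn}
A \emph{cell configuration} $\cH$ is a locally finite cover of $\C$ by compact connected sets with non-empty interiors and Lebesgue-null pairwise intersections, together with a locally finite multigraph whose vertices are these sets. We require that adjacent cells intersect, and that the cells containing any given point induce a connected subgraph.
\end{defn}

The cells meeting a compact connected set $\Gamma$ then induce a connected subgraph. Otherwise, the unions of its components would split $\Gamma$ into finitely many disjoint closed sets.

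We define the \emph{distortion} of $\cH$ almost everywhere by
\[
W(\xi):=\frac{\diam(H)^2\deg(H)}{\area(H)},\qquad\xi\in H\in\cH .
\]
For functions on $\cH$, let $\cE(f,g)$ be the sum of $(f(H)-f(H'))(g(H)-g(H'))$ over unoriented edges $HH'$, and let $\cE(f)=\cE(f,f)$. Put $|\nabla f|(H):=\sum_{H'\sim H}|f(H)-f(H')|$. Edges are always counted with multiplicity. By Cauchy--Schwarz, for any $a:\cH\to[0,\infty)$,
\begin{equation}\label{eq-cs}
\Big(\sum_Ha(H)\,|\nabla f|(H)\Big)^2\le2\,\cE(f)\sum_Ha(H)^2\deg(H).
\end{equation}

For a ball $D$, kill the simple random walk on $\cH$ as soon as it is at a cell not contained in $D$. The \emph{Green's function} $g_D(H,H')$ is its expected number of visits to $H'$ from $H$, divided by $\deg(H')$. It is symmetric, increases with $D$, and vanishes unless both cells lie in $D$. The function $g_D(H,\cdot)$ is harmonic at all cells in $D$ other than $H$. Moreover \cite[Chapter 2]{LP16},
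\begin{equation}\label{eq-repr}
\cE(g_D(H,\cdot),f)=f(H)\quad\text{if $f$ vanishes on the cells not contained in $D$.}
\end{equation}

For a sequence of configurations $\cH_n$ and cells $H_n\in\cH_n$, we write $H_n\to z$ for Hausdorff convergence to $\{z\}$. Walks are drawn in the plane by choosing a point in each cell.

\begin{defn}\label{def-brownian}
The sequence $(\cH_n)$ is \emph{Brownian with diffusivity $\sigma$} if the following hold.
\begin{enumerate}[(i)]
\item The largest diameter of a cell of $\cH_n$ meeting a given bounded set tends to $0$.
\item If $H_n\to z$, the walk from $H_n$ converges in law to Brownian motion from $z$, in the local topology on curves modulo time parametrization.
\item Start the walk from a cell $O_n\ni0$, and let each visit to a cell $H$ last for time $\area(H)/\deg(H)$. This process converges in law, locally uniformly, to Brownian motion with covariance $\sigma I$.
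\end{enumerate}
\end{defn}

\subsection{Background on Liouville quantum gravity and SLE}\label{sec-lqg}

Let $(h^0,\eta^0)$ be defined like the whole-plane pair $(h,\eta)$, with a $0$-quantum cone in place of the $\gamma$-quantum cone. We need the following standard facts.
\begin{enumerate}[(F1)]
\item On $\D$, the field $h^0$ is centered Gaussian with covariance $\log|z-w|^{-1}$, and $h$ has the law of $h^0+\gamma\log|\cdot|^{-1}$ \cite[Definition 4.10]{DMS21}.
\item Weight the law of $h^0$ by $\mu_{h^0}(B_{1/2})$ and sample $\mathbf z$ from $\mu_{h^0}|_{B_{1/2}}$, normalizing both. Given $\mathbf z$, the field on $\D$ has the law of the unweighted field plus $\gamma\log|\cdot-\mathbf z|^{-1}$ \cite[Section 3.3]{DS11}.
\item Modulo parametrization, the law of whole-plane space-filling SLE is invariant under translations, rotations and dilations. It almost surely visits a fixed point exactly once \cite{MS17}.
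\item For either cone there are random radii $r_b$, $b>0$, with $r_b\to0$ as $b\to0$ and $r_b\to\infty$ as $b\to\infty$, such that $(b^{-1}\mu_h(r_b\,\cdot),r_b^{-1}\eta(b\,\cdot))$ has the law of $(\mu_h,\eta)$ \cite[Proposition 4.13(i)]{DMS21}.
\item There is $\beta=\beta(\gamma)>0$ such that almost surely $\sup_z\int_A|z-w|^{-\beta}d\mu_{h^0}(w)<\infty$ for every compact $A\subset\D$. This follows from the uniform polynomial bound on the mass of small balls \cite[Theorem 2.2]{GRV16}.
\end{enumerate}

\subsection{The invariance principle of Gwynne, Miller and Sheffield}

For $\theta\in[0,1)$, let $\cH^{\ep,\theta}$ consist of the cells $\eta^0([x-\ep,x])$ for $x\in\ep(\Z+\theta)$, with edges given by shared boundary arcs as in $\cG^\ep$.

\begin{thm}[\cite{GMS21,GMS22}]\label{thm-gms}
Let $\theta$ be uniform and independent of $(h^0,\eta^0)$. Then $\cH:=\cH^{1,\theta}$ is almost surely a cell configuration, and it has the following properties.
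\begin{enumerate}[(a)]
\item Let $F(\cH,w_0,w_1)\ge0$ be measurable, invariant under joint translations, and multiplied by $C^{-2}$ under joint dilation by $C$. Then $\E\int F(\cH,0,w)\,dw=\E\int F(\cH,w,0)\,dw$.
\item $\E[W(0)^p]<\infty$ for every $p\geq 1$.
\item There is a deterministic $\sigma\in(0,\infty)$ such that almost surely, for every sequence $s_n\to\infty$, the sequence $(s_n^{-1}\cH)$ is Brownian with diffusivity $\sigma$.
\end{enumerate}
\end{thm}

Part (b) follows from the moment bounds of \cite[Theorem 4.1]{GMS21}. The hypotheses of \cite{GMS22} are verified for $\cH$ in the proof of \cite[Proposition 3.1]{GMS21}. One of them is translation invariance modulo scaling, of which (a) is an equivalent form \cite[Definition 1.2]{GMS22}. Another is that the cells meeting a horizontal or vertical segment induce a connected subgraph. Applied to very short segments, it gives our connectivity condition. Part (c) collects the conclusions of \cite{GMS22}: item (iii) is Theorem 1.5 there in its version for cell configurations, item (ii) is Theorem 3.10, and item (i) is the accompanying bound on the largest cell.

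The limiting covariance is scalar by rotational invariance. Giving double edges conductance $2$ does not affect the hypotheses, since the multiplicity is a bounded function of the cells that is invariant under similarities.

The next result is needed only for the disk.

\begin{thm}[{\cite[Theorem 3.4 and (3.3)]{GMS21}}]\label{thm-gms-disk}
Consider the walk on the disk map, embedded by $\eta$ and stopped on $\partial\cG^\ep$. Modulo time parametrization, its conditional law converges in probability to that of Brownian motion stopped on $\partial\D$, uniformly over starting points in $\overline\D$. Furthermore, $\max_x|\psi^\ep(x)-\eta(x)|\to0$ in probability.
\end{thm}

\section{Convergence of the Green's function}\label{sec-green}

For a graph of cells $\cH$, a ball $B$ and $\zeta>0$, define
\[
\Err_\zeta(\cH;B):=\sup\,|z-w|^\zeta\,\big|g_D(H,H')-\sigma^{-1}G_D(z,w)\big| .
\]
The supremum runs over all balls $D\subset B$, all cells $H,H'$ (possibly equal), and all distinct points $z\in H$, $w\in H'$. The rest of the paper uses only Lemma~\ref{lem-level} and the following proposition from this section.

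\begin{prop}\label{prop-green}
Consider the whole-plane mated-CRT map. For all $\rho,\zeta>0$, we have $\Err_\zeta(\cG^\ep;B_\rho)\to0$ in probability as $\ep\to0$. Moreover, almost surely,
\begin{equation}\label{eq-frostman}
\sup_{z\in\C}\int_{B_\rho}|z-w|^{-\beta}\,d\mu_h(w)<\infty .
\end{equation}
\end{prop}

Sections~\ref{sec-upper} and~\ref{sec-limit} are deterministic. Section~\ref{sec-transfer} applies them to the quantum cones.

\subsection{Upper bound for the Green's function}\label{sec-upper}

We begin with three classical properties of voltages.

\begin{lem}\label{lem-level}
Let $g=g_D(H,\cdot)$ and $t>0$. Then $\cE(g\wedge t)\le t$. The set $\{g\ge t\}$ is either empty, or connected and contains $H$. The values of $g$ at adjacent cells differ by at most $1$.
\end{lem}

\begin{proof}
By \eqref{eq-repr}, $\cE(g\wedge t)\le\cE(g,g\wedge t)\le t$. Next let $S$ be a component of $\{g\ge t\}$. By \eqref{eq-repr} with $f=1_S$, the drops of $g$ along the edges leaving $S$ sum to $1_S(H)$. There is at least one such edge, and each drop is positive. So $H\in S$ and each drop is at most $1$. Every edge along which $g$ drops leaves such a set $S$ for some $t$.
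\end{proof}

The next lemma is an instance of the length--area method, brought to networks by Duffin \cite{Duf62}. Resistances in the mated-CRT map are bounded in \cite{GM21,BG22} by averaging over rays. We average over confocal hyperbolas, each of which must meet a level set of the Green's function. This gives a pointwise bound with no Harnack inequality.

\begin{lem}\label{lem-upper}
For $1<p<\infty$ there is a constant $C_p$ such that, for every cell configuration, every ball $D$, all cells $H,H'$ and all distinct $z\in H$, $w\in H'$,
\[
g_D(H,H')\le C_p\,\|W\|_{L^p(D)}\,|z-w|^{-2/p}.
\]
\end{lem}

\begin{proof}
Assume that $t:=g_D(H,H')>0$, and let $f:=g_D(H,\cdot)\wedge t$. Set
\[
\Theta(\xi):=\frac{|\xi-z|-|\xi-w|}{|z-w|}\in[-1,1],\qquad d(\xi):=|\xi-z|\vee|\xi-w| .
\]
By Lemma~\ref{lem-level}, the union of the cells on which $f=t$ is connected. It contains $z$ and $w$, so it meets $\{\Theta=\lambda\}$ for every $\lambda\in(-1,1)$. This level set is a branch of a hyperbola, or a line, and so it leaves $D$. Hence there is a path of cells, all meeting $\{\Theta=\lambda\}$, along which $f$ goes from $t$ to $0$. Stopping it at the first cell not contained in $D$ gives
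\[
t\le\sum_{Q\in\cH,\ Q\subset D}1_{\{\lambda\in\Theta(Q)\}}\,|\nabla f|(Q).
\]
Integrate over $\lambda\in(-1,1)$, and apply \eqref{eq-cs} and $\cE(f)\le t$. This yields
\begin{equation}\label{eq-length-area}
2t\le\sum_{Q\subset D}(\osc_Q\Theta)^2\deg(Q).
\end{equation}

We claim that $\osc_Q\Theta\le4\diam(Q)/d(\xi)$ for every $\xi\in Q$. If $\diam(Q)>d(\xi)/2$, this holds because $|\Theta|\le1$. Otherwise $d\ge d(\xi)/2$ on the convex hull of $Q$. The claim then follows from $|\nabla\Theta|\le2/d$, which is the elementary inequality $\big|\frac a{|a|}-\frac b{|b|}\big|\le\frac{2|a-b|}{|a|\vee|b|}$.

Averaging the square of the claim over $\xi\in Q$ turns \eqref{eq-length-area} into $t\le8\int_DW(\xi)d(\xi)^{-2}\,d\xi$. The norm of $d^{-2}$ in $L^{p/(p-1)}(\C)$ is finite, and by scaling it is a constant times $|z-w|^{-2/p}$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{Identifying the limit}\label{sec-limit}

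\begin{lem}\label{lem-limit}
Let $(\cH_n)$ be Brownian with diffusivity $\sigma$. Suppose that the distortions $W_n$ are bounded in $L^p(B_2)$ for some $p\in(1,\infty)$. Then $\Err_\zeta(\cH_n;B_1)\to0$ for every $\zeta>2/p$.
\end{lem}

Step 2 below adapts the classical proof that a Sobolev function obeying the maximum principle is continuous outside a small set; see, e.g., \cite{Man94}.

\begin{proof}
Write $g^n_D$ for the Green's function of $\cH_n$. By Lemma~\ref{lem-upper},
\begin{equation}\label{eq-bound}
g_D^n(H,H')\le C|z-w|^{-2/p}\qquad(D\subset B_2,\ z\in H,\ w\in H').
\end{equation}
Fix a ball $D\subset B_2$ and cells $H_n\to z$, and let $u_n:=g^n_D(H_n,\cdot)$. These functions are uniformly bounded away from $z$. In Steps 1--3 we prove that
\begin{equation}\label{eq-pointwise}
u_n(H_n')\to\sigma^{-1}G_D(z,w)\quad\text{whenever }H_n'\to w\ne z.
\end{equation}

\step{Step 1: boundary values.}
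Suppose that $w\notin D$. Brownian motion from $w$ enters $\C\setminus\overline D$ immediately. By Definition~\ref{def-brownian}(ii), with probability tending to $1$ the walk from $H_n'$ is killed before it leaves $B_{|z-w|/2}(w)$. Optional stopping gives $u_n(H_n')\to0$. By symmetry, \eqref{eq-pointwise} also holds if $z\notin D$. From now on $z\in D$.

\step{Step 2: subsequential limits.}
Let $\nu_n$ be the measure that spreads mass $\diam(H)|\nabla u_n|(H)$ uniformly over each cell $H$. On a neighborhood of a compact set $A\subset D\setminus\{z\}$, we have $u_n\le t$ for some $t$ and all large $n$. So \eqref{eq-cs}, applied to $u_n\wedge t$, and Lemma~\ref{lem-level} give $\nu_n(A)^2\le2t\int_DW_n$. Hence any subsequence has a further subsequence along which $\nu_n$ converges vaguely to a Radon measure $\nu$ on $D\setminus\{z\}$. Along it, define the upper semicontinuous function
\[
\omega(w):=\lim_{\delta\to0}\,\limsup_{n\to\infty}\,\osc\{u_n(H):H\subset B_\delta(w)\},\qquad w\in D\setminus\{z\}.
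\]
We claim that $\omega\equiv0$.

Let $\delta$ be small and $s\in(\delta,2\delta)$. By the maximum principle, the oscillation above is at most the oscillation over the cells meeting $\partial B_s(w)$. These cells induce a connected subgraph, so the latter is at most the sum of $|\nabla u_n|$ over them. Averaging over $s$ gives
\[
\omega(w)\le\delta^{-1}\nu\big(\overline{B_{3\delta}(w)}\big).
\]
For Lebesgue-almost every $w$ the right side is $O(\delta)$, by differentiation of measures. Thus $\omega=0$ almost everywhere.

Now take any $w$ and $s$ with $\overline{B_s(w)}\subset D\setminus\{z\}$, and any two sequences of cells converging to $w$. By Definition~\ref{def-brownian}(ii), the walks from them can be coupled so that their exit positions from $B_s(w)$ converge almost surely to the same uniform point of $\partial B_s(w)$. By optional stopping and the reverse Fatou lemma, $\omega(w)$ is at most the mean of $\omega$ over $\partial B_s(w)$. This mean vanishes for almost every $s$, which proves the claim.

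By the Arzel\`a--Ascoli argument, along a further subsequence $u_n$ converges locally uniformly on $D\setminus\{z\}$ to a continuous function $u\ge0$. The same use of optional stopping shows that $u$ has the mean value property. By Step 1, $u$ tends to $0$ at $\partial D$. B\^ocher's theorem on non-negative harmonic functions with an isolated singularity now gives $u=c\,G_D(z,\cdot)$ for some $c\ge0$.

\step{Step 3: the constant.}
We show that $c=1/\sigma$ for every subsequential limit, which gives \eqref{eq-pointwise}.

First let $D=B_2$ and $H_n=O_n$. Let $T_n$ be the lifetime of the killed walk under the clock of Definition~\ref{def-brownian}(iii). For any starting cell $H$,
\[
\E_H[T_n]=\sum_{H'}g_D^n(H,H')\area(H').
\]
By \eqref{eq-bound}, this is bounded uniformly in $n$ and $H$. The Markov property gives $\E_H[T_n^2]\le2(\max_{H'}\E_{H'}[T_n])^2$, so the $T_n$ are uniformly integrable. By (iii), $\E_{O_n}[T_n]$ therefore converges to the mean exit time of the limiting Brownian motion, which is $\sigma^{-1}\int G_D(0,w)\,dw$. By \eqref{eq-bound} and dominated convergence, it also converges along our subsequence to $c\int G_D(0,w)\,dw$. So $c=1/\sigma$ in this case.

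Next let $D=B_2$ and $H_n\to z\ne0$. Passing to the limit in $g_D^n(H_n,O_n)=g_D^n(O_n,H_n)$ gives $c=1/\sigma$. If $H_n\to0$, use symmetry in the same way, with cells converging to a non-zero point of $D$ in place of $O_n$.

Finally let $D\subset B_2$ be arbitrary. The function $g^n_{B_2}(H_n,\cdot)-g^n_D(H_n,\cdot)$ is harmonic at every cell contained in $D$. On the other cells it is uniformly bounded, by \eqref{eq-bound}. It is therefore uniformly bounded everywhere. Hence $\sigma^{-1}G_{B_2}(z,\cdot)-c\,G_D(z,\cdot)$ is bounded near $z$, which forces $c=1/\sigma$.

\step{Step 4: uniformity.}
Since $\zeta>2/p$, \eqref{eq-bound} shows that pairs with $|z-w|\le\delta$ contribute an amount to $\Err_\zeta(\cH_n;B_1)$ that tends to $0$ with $\delta$, uniformly in $n$. For the remaining pairs, by compactness it suffices to consider points $z_n\to z$ and $w_n\to w\ne z$, and balls $D_n\subset B_1$ whose centers and radii converge. Sandwich $D_n$ between two fixed balls close to the limit, the inner one being empty if the radii tend to $0$. Then apply monotonicity of $g^n_D$ in $D$, the convergence \eqref{eq-pointwise}, and the joint continuity of $G_D(z,w)$ in the ball $D$ and in $z\neq w$.
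\end{proof}

\subsection{Proof of Proposition~\ref{prop-green}}\label{sec-transfer}

\begin{lem}\label{lem-zero}
Let $\theta$ be uniform and independent of $(h^0,\eta^0)$. For every $\zeta>0$, $\Err_\zeta(\cH^{\ep,\theta};B_1)\to0$ in probability.
\end{lem}

\begin{proof}
Fix $p>1\vee(2/\zeta)$. By (F4), $\cH^{\ep,\theta}$ has the law of $r_{1/\ep}^{-1}\cH$. By Theorem~\ref{thm-gms}(c) and Lemma~\ref{lem-limit}, for every $M$ the latter configurations satisfy
\[
\Err_\zeta(r_{1/\ep}^{-1}\cH;B_1)\,1_{\{\|W\|_{L^p(B_2)}\le M\}}\to0\quad\text{almost surely.}
\]
It therefore suffices to show that $\int_{B_2}W^p$ is tight for $\ep\in(0,1)$, where $W$ is now the distortion of $\cH^{\ep,\theta}$. Properties (a) and (b) of Theorem~\ref{thm-gms} are unaffected by a random dilation, so they hold for $\cH^{\ep,\theta}$, with the same value of $\E[W(0)^p]$.

Given $N$, let $\varrho(w)$ be the smallest radius for which the closed ball around $w$ contains $N$ cells. The function $\varrho$ is $1$-Lipschitz. Apply (a) to
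\[
F(w_0,w_1):=W(w_1)^p\,\varrho(w_0)^{-2}\,1_{\{|w_1-w_0|<\varrho(w_0)/2\}} .
\]
If $|w|<\varrho(w)/2$, then $|w|<\varrho(0)$ and $\varrho(w)>\frac23\varrho(0)$. Therefore
\begin{equation}\label{eq-mtp}
\E\Big[\varrho(0)^{-2}\int_{B_{\varrho(0)/2}}W^p\Big]\le\frac{9\pi}4\,\E[W(0)^p].
\end{equation}
Take $N=\lceil k/\ep\rceil$. Then $\varrho(0)\le\max_{[0,k+2]}|\eta^0|$. Also $\varrho(0)>4$ on the event $\{\mu_{h^0}(\overline{B_4})<k\}$, whose probability tends to $1$ as $k\to\infty$. Neither bound depends on $\ep$, so \eqref{eq-mtp} and Markov's inequality give tightness.
\end{proof}

It remains to view the $\gamma$-quantum cone as the $0$-quantum cone seen from a point that is typical for its area measure. This is a standard device from \cite{DMS21}; see \cite{Hol26} for a recent use of the same comparison.

\begin{proof}[Proof of Proposition~\ref{prop-green}]
\textit{Step 1: coupling the two cones.}
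Weight $h^0$ and sample $\mathbf z$ as in (F2). By (F1)--(F3), we can couple with $(h,\eta)$ so that $h=h^0(\mathbf z+\cdot)$ on $B_{1/2}$, and $\eta=\eta^0-\mathbf z$ modulo parametrization. Let $T$ be the time at which $\eta^0$ visits $\mathbf z$. Then $\eta(t)=\eta^0(T+t)-\mathbf z$ on the largest open interval $I\ni0$ with $\eta(I)\subset B_{1/2}$.

Since $\eta$ is proper and visits $0$ only once, there is a random $r\in(0,1/2)$ with $\eta^{-1}(\overline{B_r})\subset I$. Let $\theta_\ep$ be the fractional part of $T/\ep$. For small $\ep$, the graphs $\cG^\ep$ and $\cH^{\ep,\theta_\ep}-\mathbf z$ have the same cells meeting $B_r$, with the same edges between them. Hence
\begin{equation}\label{eq-compare}
\Err_\zeta(\cG^\ep;B_r)\le\Err_\zeta(\cH^{\ep,\theta_\ep};B_1).
\end{equation}

Given $(h^0,\eta^0)$, the time $T$ is uniform on $(\eta^0)^{-1}(B_{1/2})$, so it has a density. Approximating this density in $L^1$ by continuous ones of compact support shows that the conditional law of $\theta_\ep$ converges in total variation to the uniform law. Also, the weighted law of $(h^0,\eta^0)$ is absolutely continuous with respect to the original one. By Lemma~\ref{lem-zero}, the right side of \eqref{eq-compare} thus tends to $0$ in probability. By (F5), \eqref{eq-frostman} holds with $r$ in place of $\rho$.

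\step{Step 2: rescaling.}
Both conclusions of the proposition have now been proved in the random ball $B_r$. The rescaled pair in (F4) has mated-CRT maps $r_b^{-1}\cG^{b\ep}$, and
\[
\Err_\zeta(r_b^{-1}\cG^{b\ep};B_\rho)=r_b^{-\zeta}\Err_\zeta(\cG^{b\ep};B_{\rho r_b}).
\]
So on the event $\{\rho r_b\le r\}$, the rescaled pair satisfies both conclusions in $B_\rho$. Its law does not depend on $b$, and the probability of this event tends to $1$ as $b\to0$.
\end{proof}

\section{Convergence of the walk}\label{sec-walk}

\subsection{Generators and degrees}

We use the Trotter--Kurtz theorem in the following form \cite[Theorems 1.6.5 and 4.2.12]{EK86}.

\begin{thm}\label{thm-tk}
Let $\mathcal L$ be the generator of a Feller process on a compact metric space $E$. For each $n$, let $X^n$ be a Markov chain on a finite set $E_n$ with transition operator $\Pi_n$, and let $\iota_n:E_n\to E$. Let $\delta_n>0$ tend to $0$. Suppose that for every $u$ in the domain of $\mathcal L$ there are functions $u_n$ on $E_n$ with
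\[
\|u_n-u\circ\iota_n\|_\infty\to0\quad\text{and}\quad\|\delta_n^{-1}(\Pi_n-I)u_n-(\mathcal Lu)\circ\iota_n\|_\infty\to0 .
\]
If $\iota_n(X^n_0)\to z$, then $(\iota_n(X^n_{\lfloor t/\delta_n\rfloor}))_{t\geq 0}$ converges in law, in the Skorokhod topology, to the Feller process started from $z$.
\end{thm}

The generator of killed LBM is $-K_D^{-1}$. We recall the standard argument. Write $C_0(D)$ for the continuous functions on $\C$ that vanish outside $D$.

\begin{lem}\label{lem-feller}
Let $D$ be a ball and $\mu$ a measure on $D$ with $\sup_z\int_D|z-w|^{-\beta}d\mu(w)<\infty$. Consider a Markov process on $D$, continuous until it is killed at a positive time, whose expected occupation operator is $Kf=\int G_D(\cdot,w)f(w)\,d\mu(w)$. Its semigroup is strongly continuous on $C_0(D)$. Its generator has domain $K(C_0(D))$ and sends $Kf$ to $-f$. In particular, $\mu$ determines the law of the process.
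\end{lem}

\begin{proof}
The functions $G_D(z,\cdot)$ are bounded in $L^2(\mu)$, and $\mu$ has no atoms. By uniform integrability, $K$ maps bounded functions into $C_0(D)$. The resolvent $U_\lambda$ of the process satisfies $U_\lambda f=K(f-\lambda U_\lambda f)$ and $Kf=U_\lambda(f+\lambda Kf)$. Hence $U_\lambda$ maps $C_0(D)$ onto $K(C_0(D))$.

For $f\in C_0(D)$, path continuity gives $\lambda U_\lambda f\to f$ boundedly and pointwise as $\lambda\to\infty$, and therefore weakly. So $K(C_0(D))$ is dense, by Hahn--Banach. By Hille--Yosida, $(U_\lambda)$ is the resolvent of a strongly continuous semigroup on $C_0(D)$. This is the transition semigroup, by uniqueness of Laplace transforms. The second resolvent identity shows that its generator sends $Kf$ to $-f$.
\end{proof}

The factor $6$ in Theorem~\ref{thm-plane} comes from assigning three edges to each vertex.

\begin{lem}\label{lem-six}
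Almost surely, each vertex $u$ of the whole-plane map $\cG^\ep$ can be assigned vertices $v_1(u),\dots,v_6(u)$, each equal or adjacent to $u$, so that
\[
\sum_y\deg(y)F(y)=\sum_{i=1}^6\sum_uF(v_i(u))\quad\text{for all finitely supported $F$.}
\]
\end{lem}

\begin{proof}
The minima $\ell_u$ in \eqref{eq-edge} are almost surely distinct, and unbounded below in both directions. Given $u$, let $x<u<y$ be the nearest vertices on each side with $\ell_x,\ell_y<\ell_u$. By \eqref{eq-edge}, both are adjacent to $u$, and $xy$ is an $L$-edge. Each $L$-edge $xy$ arises from exactly one $u$, namely the minimizer of $\ell$ strictly between $x$ and $y$. The same applies to $R$. Let the $v_i(u)$ be the endpoints of the $L$-edge of $u$, of the $R$-edge of $u$, and of the edge from $u$ to $u+\ep$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-plane}}\label{sec-plane}

Put $\zeta=\beta/2$ and $\delta_\ep=\sigma\ep/6$. By Proposition~\ref{prop-green}, every sequence of values of $\ep$ tending to $0$ has a subsequence along which, almost surely, $\Err_\zeta(\cG^\ep;B_\rho)\to0$ for all $\rho$. It suffices to prove the theorem along such a subsequence. In Steps 1 and 2 we fix a realization of $(h,\eta)$.

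\step{Step 1: convergence of potentials.}
Let $D=B_\rho$ and $f\in C_0(D)$. Let $\tau$ be the first time that the walk $X$ on $\cG^\ep$ is at a cell not contained in $D$. Define
\[
K^\ep f(x):=\delta_\ep\,\E_x\sum_{j<\tau}f(\eta(X_j))=\delta_\ep\sum_yg_D(x,y)f(\eta(y))\deg(y).
\]
We claim that
\begin{equation}\label{eq-potential}
K^\ep f(x)-K_Df(\eta(x))\to0\quad\text{uniformly over the cells $x$ contained in $D$.}
\end{equation}
Since $K_Df$ is continuous, it is enough to show that $K^\ep f(x_\ep)\to K_Df(z)$ whenever $\eta(x_\ep)\to z$. Let $u_t:=\ep\lceil t/\ep\rceil$, a vertex whose cell contains $\eta(t)$. By Lemma~\ref{lem-six},
\[
K^\ep f(x_\ep)=\frac\sigma6\sum_{i=1}^6\int_{\mathbb R}g_D\big(x_\ep,v_i(u_t)\big)\,f\big(\eta(v_i(u_t))\big)\,dt .
\]
The integrands vanish outside a fixed bounded interval. Since $\Err_\zeta\to0$, each converges to $\sigma^{-1}G_D(z,\eta(t))f(\eta(t))$ whenever $\eta(t)\ne z$, hence for almost every $t$. By the last assertion of Lemma~\ref{lem-level} and the boundedness of $\Err_\zeta$,
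\[
g_D(x_\ep,v_i(u_t))\le1+g_D(x_\ep,u_t)\le1+C|\eta(x_\ep)-\eta(t)|^{-\beta/2}.
\]
Since $\eta$ pushes $dt$ forward to $\mu_h$, \eqref{eq-frostman} shows that the integrands are bounded in $L^2(dt)$. We may therefore pass to the limit in the integrals, which proves \eqref{eq-potential}.

\step{Step 2: convergence of paths.}
Let $E$ be the one-point compactification of $D$. Send LBM to the added point when it leaves $D$, and send the walk there at time $\tau$. The transition operator $\Pi_\ep$ of the killed walk satisfies the exact identity
\[
\delta_\ep^{-1}(\Pi_\ep-I)K^\ep f=-f\circ\eta .
\]
By \eqref{eq-K} and Lemma~\ref{lem-feller}, killed LBM is a Feller process on $E$. The domain of its generator consists of the functions $K_Df+c$ with $f\in C_0(D)$ and $c$ constant, and such a function is sent to $-f$. By \eqref{eq-potential}, Theorem~\ref{thm-tk} applies with the approximations $K^\ep f+c$. The limit is continuous, so the convergence is locally uniform in time.

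LBM does not explode and the cells shrink, so we may let $\rho\to\infty$ and interpolate linearly. We conclude that
\begin{equation}\label{eq-main}
\text{if $\eta(X_0)\to z$, then $(\eta(X_{t/\delta_\ep}))_{t\ge0}$ converges in law to $Y$ started from $z$.}
\end{equation}

\step{Step 3: the time scaling.}
By \eqref{eq-main}, $\delta_\ep$ times the exit time of $\eta(X^{0,\ep})$ from $B_{1/2}$ converges in annealed law to the exit time $\tau_{B_{1/2}}\in(0,\infty)$ of $Y$. Adding a constant $a$ to $h|_{B_{3/4}}$ multiplies $\tau_{B_{1/2}}$ by $e^{\gamma a}$. By (F1) and the Cameron--Martin theorem, it replaces the law of $h|_{B_{3/4}}$ by an equivalent law. So the law of $\tau_{B_{1/2}}$ charges every open interval in $(0,\infty)$, and its median is unique. Hence $\delta_\ep m_\ep\to m_0$, that is, $\ep m_\ep\to6m_0/\sigma$.

Together with \eqref{eq-main}, this shows that almost surely $P^\ep_{z_\ep}\to P_z$ whenever $z_\ep\to z$. Convergence along all convergent sequences of starting points implies that $z\mapsto P_z$ is continuous and that the convergence is uniform on compact sets. \qed

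\subsection{Proof of Theorem~\ref{thm-disk}}

Now $(h,\eta)$, $(L,R)$ and $\cG^\ep$ refer to the disk. By the last assertion of Theorem~\ref{thm-gms-disk}, we may use the embedding $\eta$. As above, it suffices to find within any sequence of values of $\ep$ a subsequence along which, almost surely, \eqref{eq-main} holds for the stopped processes and every $z\in\overline\D$.

\step{Step 1: copying the interior into a quantum cone.}
Fix $a\in(0,1/2)$. The values of $(L,R)$ at times $a$ and $1-a$ have a joint density. Given these values, the path in between is a Brownian bridge conditioned on the positive-probability event that it stays in the quadrant. So its increments on $[a,1-a]$ are absolutely continuous with respect to unconditioned ones. Sample $(h',\eta')$ from the conditional law of the whole-plane pair, given that its process $(L',R')$ has these increments on $[a,1-a]$. The law of $(h',\eta')$ is absolutely continuous with respect to that of the whole-plane pair, so the results of Section~\ref{sec-plane} apply to it.

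Let $U:=\D\setminus\eta([0,a]\cup[1-a,1])$, and suppose that $\eta(t)\in U$. Then each of $L$ and $R$ goes strictly below its value at $t$, both on $[a,t]$ and on $[t,1-a]$. Indeed, since $L_0=R_0=R_1=0$, a failure would give either a chord from $t$ to $[0,a]\cup[1-a,1]$, or $L_t=\min_{[t,1]}L$. Both are excluded by $\eta(t)\in U$. Consequently, the chords at $t$ are the same for $(L,R)$ and for $(L',R')$. This has two consequences.
\begin{itemize}
\item A vertex whose cell lies in $U$ has the same edges in the two mated-CRT maps.
\item By \eqref{eq-chords}, the formula $\phi(\eta(t)):=\eta'(t)$ defines an injection $\phi:U\to\C$ that carries $\mu_h|_U$ to $\mu_{h'}|_{\phi(U)}$. It is continuous because $\eta$ is a quotient map. By invariance of domain, it is a homeomorphism onto an open set.
\end{itemize}

Pass to a subsequence along which \eqref{eq-main} for $(h',\eta')$ and the convergence in Theorem~\ref{thm-gms-disk} hold almost surely. Let $D$ be a ball with $\overline D\subset U$, and start the walk from vertices converging to $z\in D$. Brownian motion leaves the Jordan domain $\phi(D)$ and its closure at the same time. Hence the rescaled walk on the disk map, stopped on leaving $D$, converges in law to $\phi^{-1}(Y')$. Here $Y'$ is LBM for $h'$, started from $\phi(z)$ and stopped on leaving $\phi(D)$.

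\step{Step 2: identifying the limit in the interior.}
Take $z$ to be the center of $D$. By Theorem~\ref{thm-gms-disk}, the endpoint of $\phi^{-1}(Y')$ is uniform on $\partial D$. Since $Y'$ and $(Y')^2$ are bounded martingales, $\phi$ and $\phi^2$ have the mean value property, and so both are harmonic in $U$. Thus $0=\Delta(\phi^2)=8\,\partial\phi\,\bar\partial\phi$. Since $\partial\phi$ is holomorphic and $\bar\partial\phi$ is antiholomorphic, $\phi$ is conformal or anticonformal on each component of $U$.

It follows that $G_{\phi(D)}(\phi(z),\phi(w))=G_D(z,w)$ for all $z,w\in D$. So the killed process $\phi^{-1}(Y')$ has occupation operator $K_D$, as does killed LBM for $h$. Since $\phi$ is Lipschitz on $D$, the measure $\mu_h|_D$ inherits \eqref{eq-frostman} from $\mu_{h'}$. By Lemma~\ref{lem-feller}, the two processes have the same law.

As $a\to0$, the sets $U$ exhaust $\D$. A diagonal argument therefore gives a subsequence along which, almost surely, \eqref{eq-main} holds for the processes stopped on leaving $B_\rho$, for all $|z|<\rho<1$. For $|z|=1$ this is trivial, as both paths are then stopped at once.

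\step{Step 3: reaching the boundary.}
Stopping a path on leaving $B_\rho$ changes it, in the uniform norm, by at most the diameter of the discarded part. This diameter does not depend on the time parametrization. For Brownian motion stopped on $\partial\D$, and hence for LBM, it tends to $0$ in probability as $\rho\to1$. By Theorem~\ref{thm-gms-disk}, the same holds for the walk when $\ep\to0$ and then $\rho\to1$. So \eqref{eq-main} holds for the processes stopped at the boundary, for every $z\in\overline\D$. \qed

\end{document}
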